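\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pru}{\noindent\emph{Proof. }}
\newcommand{\fin}{\ $\blacksquare$\medskip}

\begin{document}
\title{The optimal arithmetical condition for the persistence of invariant curves of Fibered Holomorphic Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
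\maketitle

\begin{abstract}
We determine the rotation numbers for which the indifferent invariant curves of analytic fibered holomorphic transformations are persistent. The necessary and sufficient condition is the convergence of a single Brjuno type series, built on the divisors $\|n\alpha-\beta\|$. The irrational rotation number $\alpha$ of the base needs no condition of its own. This settles, in a corrected form, a conjecture of M.~Ponce.
\end{abstract}

\section{Introduction}

The exact arithmetical condition is known for few nonlinear analytic small divisor problems. The basic examples are due to J.-C.~Yoccoz \cite{Y1,Y2}, who used renormalization to prove that the Brjuno condition is optimal for holomorphic germs and for analytic circle diffeomorphisms near rotations. A.~Bounemoura \cite{Bou} deduced from this the corresponding statement for twist maps. For systems forced by one irrational rotation, on the other hand, the forcing frequency may often be Liouvillean. This was shown for linear cocycles by A.~Avila, B.~Fayad and R.~Krikorian \cite{AFK} and by X.~Hou and J.~You \cite{HY}, and later for several nonlinear systems \cite{WYZ,KWYZ,CWW}.

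Here we deal with analytic fibered holomorphic transformations
\[
F:B_\delta\times\D\longrightarrow B_\delta\times\C,\qquad F(\theta,z)=\big(\theta+\alpha,f(\theta,z)\big),
\]
where $\alpha$ is irrational, $B_\delta=\{\theta\in\C/\Z : |\mathrm{Im}\,\theta|<\delta\}$ and $f$ is holomorphic. An invariant curve is a solution of
$f(\theta,u(\theta))=u(\theta+\alpha)$. If the curve is indifferent and has zero degree, it carries a fibered rotation number $\beta\in\R/\Z$.

M.~Ponce \cite{P} proved that such a curve survives small perturbations, up to the adjustment of one complex parameter, under a condition $\B_1$. This condition asks that $\alpha$ be a Brjuno number and that
\begin{equation}\label{brj}
\sum_{N\geq1}\frac{\log\Gamma(N)}{N^2}<\infty,\qquad\text{where }\ \Gamma(N)=\max_{|n|\leq N}\|n\alpha-\beta\|^{-1}.
\end{equation}
He conjectured that $\B_1$ is optimal. We know of no later improvement of this theorem and of no answer to the conjecture.

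We prove that \emph{for every irrational $\alpha$, persistence is equivalent to \eqref{brj}}. Thus the first half of $\B_1$ can be dropped, and the second half cannot be weakened at all.

In the $C^\infty$ class, counterexamples are provided by maps which are affine in $z$ \cite{Ps}. In the analytic class these examples work only when $\Gamma(N)$ is exponentially large for infinitely many $N$. If \eqref{brj} fails but $\log\Gamma(N)=o(N)$, the linearized equation is always solvable and the obstruction is nonlinear. In this case we show that, for generic $f$, no map of the family $\{e^tf\}_{t\in\C}$ has an analytic invariant curve with fibered rotation number $\beta$, on any strip. The proof uses neither renormalization nor Yoccoz's theorems. It shows that, if the curves persisted, each resonance would add its term of the Brjuno series to a quantity which is bounded a priori.

\section{Arithmetical conditions and the cohomological equation}

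Throughout, $\alpha$ is irrational, $\beta$ is real, $\lambda=e^{2\pi i\beta}$ and $\T=\R/\Z$. For real $x$, the distance from $x$ to $\Z$ is written $\|x\|$.

\subsection{The condition on the pair}

Put $\gamma_n=\|n\alpha-\beta\|$. The pair $(\alpha,\beta)$ is \emph{rational} if some $\gamma_n$ vanishes. We call $\B_*$ the set of non rational pairs satisfying \eqref{brj}. As $\Gamma$ is nondecreasing, \eqref{brj} is equivalent to $\sum_jR^{-j}\log\Gamma(R^j)<\infty$, for any integer $R\geq2$. By the Borel--Cantelli lemma, for every irrational $\alpha$ we have $(\alpha,\beta)\in\B_*$ for almost every $\beta$. Let
\[
s_*=\limsup_{N\to\infty}\frac{\log\Gamma(N)}{N}\in[0,\infty].
\]
On $\B_*$ one has $s_*=0$, but not conversely. For example, take $\beta=1/2$ and $\alpha$ with even partial quotients and denominators satisfying $\log q_{k+1}\sim q_k/k$.

\subsection{Notation for sizes}

The \emph{height} of $\theta$ is $y=-2\pi\,\mathrm{Im}\,\theta$, so that $e_n(\theta)=e^{2\pi in\theta}$ has modulus $e^{ny}$. We write $\T_y$ for the circle at height $y$, and $A_h=\{|y|<h\}$. Thus $B_\delta=A_{2\pi\delta}$. For $g=\sum\hat g(n)e_n$ we put
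\[
|g|_y=\sup_{\T_y}|g|,\qquad \|g\|_h=\sum_n|\hat g(n)|e^{h|n|},\qquad \av g=\hat g(0),\qquad Tg=g(\cdot+\alpha).
\]
The norm $\|\cdot\|_h$ is a Banach algebra norm. Let $P_N$ be the projection on the modes $|n|\leq N$. Since $4\gamma_n\leq|e_n(\alpha)-\lambda|\leq2\pi\gamma_n$, we have
\begin{equation}\label{basic}
\|(T-\lambda)^{-1}P_Ng\|_h\leq\tfrac14\Gamma(N)\|g\|_h,\qquad \|g-P_Ng\|_{h'}\leq e^{-(h-h')N}\|g\|_h\quad(h'<h).
\end{equation}

\subsection{Cohomological equation}

For Liouvillean $\alpha$ the equation $Tv-v=\phi$ has in general no solution. We only solve it up to an error much smaller than $1/\Gamma(N)$. Assume that the pair is not rational. Let $K(N)$ be the least integer $K\geq1$ with $\Gamma(K)\geq\Gamma(N)/2$. Then $K(N)\leq N$, and $K(N)\to\infty$ because $\Gamma(N)\to\infty$. Define
\[
\omega(k)=k^3\Gamma(k),\qquad V(N)=\max_{0<k<K(N)}\frac1{\omega(k)\|k\alpha\|},
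\]
an empty maximum being $0$. The function $V$ is nondecreasing.

\begin{lema}\label{LV}
For every non rational pair, $\sum_j\big(2^{-j}V(2^j)\big)^{1/3}<\infty$. In particular $\sum_j2^{-j}V(2^j)<\infty$ and $V(N)=o(N)$.
\end{lema}
\Pru Let $0<k<K(N)$ and take $|n|\leq N$ with $\gamma_n=1/\Gamma(N)$. Write $n=lk+r$ with $|l|\leq N/k$ and $|r|<k$. Then
\[
\frac1{\Gamma(k)}\leq\gamma_r\leq\gamma_n+|l|\,\|k\alpha\|\leq\frac1{2\Gamma(k)}+\frac Nk\|k\alpha\|.
\]
Hence $\big(N\omega(k)\|k\alpha\|\big)^{-1/3}\leq(2/k^4)^{1/3}$. For fixed $k$, the left side runs through a geometric sequence of ratio $2^{-1/3}$ as $N$ runs through the powers of $2$ with $K(N)>k$. Its sum is $O(k^{-4/3})$, and it remains to sum over $k$.\fin

We measure $\phi$ by the seminorm
\[
[\phi]_{N,h}=\sum_{k\neq0}\omega\big(\min(|k|,N)\big)\,|\hat\phi(k)|\,e^{h|k|}.
\]

\begin{lema}\label{Lco}
If $[\phi]_{N,h}\leq Q$, then $\phi=\av\phi+Tv-v+\psi$, where $v,\psi$ depend linearly on $\phi$ and
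\[
\|v\|_h\leq QV(N),\qquad\|\psi\|_h\leq\frac{2Q}{K(N)\Gamma(N)}.
\]
For every function $x$ we then have
\begin{equation}\label{conj}
e^{-Tv}(T-\lambda e^\phi)(e^vx)=Tx-\lambda e^{\av\phi+\psi}x.
\end{equation}
\end{lema}
\Pru Take $v=\sum_{0<|k|<K(N)}\hat\phi(k)e_k/(e_k(\alpha)-1)$ and $\psi=\sum_{|k|\geq K(N)}\hat\phi(k)e_k$. The first bound follows from the definition of $V$, and the second from $\omega(K(N))\geq K(N)\Gamma(N)/2$. Substitution gives \eqref{conj}.\fin

\section{Definitions and normal forms}

We identify a transformation $F$ with its fiber map $f$. For a function $G(\theta,z)$ and a curve $u$, we write $G[u]$ for $\theta\mapsto G(\theta,u(\theta))$, and $G_z=\partial_zG$.

\begin{defi}
A $\beta$\emph{-curve} of $f$ is a continuous map $u:\T\to\D$ such that
\[
Tu=f[u]\qquad\text{and}\qquad f_z[u]=\lambda e^\phi
\]
for a continuous function $\phi$ with $\av\phi=0$.
\end{defi}

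In the language of \cite{P}, this is an indifferent invariant curve of zero degree whose fibered rotation number $\frac1{2\pi i}\av{\log f_z[u]}$ equals $\beta$. If $u$ is analytic, a translation of the fibers puts $f$ in the form $\lambda e^{\phi(\theta)}z+O(z^2)$. The further reduction to $\lambda z+O(z^2)$, used in \cite{P}, needs a condition on $\alpha$. We therefore allow a nonconstant linear part.

\section{Statement of the results}

Let $\phi_*$ be holomorphic on $B_\delta$, with $\av{\phi_*}=0$. We consider $1$-parameter families
\begin{equation}\label{fam}
f_t(\theta,z)=\rho_{0,t}(\theta)+\big(\lambda+\rho_{1,t}(\theta)\big)e^{\phi_*(\theta)}z+\rho_t(\theta,z),\qquad\rho_t=O(z^2),
\end{equation}
holomorphic in $(t,\theta,z)$, for $t$ in a disc and $(\theta,z)\in B_\delta\times\D$.

\begin{theo}\label{A}
Let $(\alpha,\beta)\in\B_*$, $0<\delta'<\delta$ and $M\geq1$. There are $\eps^*,K_R,C>0$, depending only on these data, with the following property. Let $0<\eps\leq\eps^*$, and let \eqref{fam} be defined for $t\in D(t_0,K_R\eps)$. Assume that
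\[
|\rho_{0,t}|\leq\eps,\qquad|\rho_{1,t_0}|\leq\eps,\qquad|\phi_*|,\ |\partial_t\rho_{1,t}|,\ |\partial_z^2\rho_t|\leq M
\]
everywhere, and that $|\partial_t\av{\rho_{1,t}}|\geq1/M$ at $t=t_0$. Then for some $\bar t\in D(t_0,K_R\eps)$ the map $f_{\bar t}$ has a $\beta$-curve $u$, holomorphic on $B_{\delta'}$, with $|u|\leq C\eps$.
\end{theo}

The main theorem of \cite{P} corresponds to $\alpha$ Brjuno, $\phi_*=0$ and $\delta'=\delta/2$. There $|\rho_{1,t}|\leq\eps$ is required on the whole disc, which gives our bound on $\partial_t\rho_{1,t}$ on a smaller disc. We require it only at $t_0$, since on the whole disc it conflicts with transversality once $K_R>M$.

For the converse, let $X_\delta$ be the Banach algebra of bounded holomorphic functions on $B_\delta\times\D$, with the supremum norm $\|\cdot\|_\infty$.

\begin{theo}\label{B}
Let $(\alpha,\beta)\notin\B_*$ and $\delta>0$.
\begin{enumerate}
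\item If $s_*=0$, the set of $f\in X_\delta$ such that $e^tf$ has a real-analytic $\beta$-curve for some $t\in\C$ is meager.
\item If $0\leq\delta'<\delta$ and $2\pi(\delta-\delta')<s_*$, there are maps $f\in X_\delta$, arbitrarily close to $\lambda z$, such that no $e^tf$ has a $\beta$-curve which is bounded and holomorphic on $B_{\delta'}$. For $\delta'=0$ this means no $\beta$-curve at all.
\end{enumerate}
\end{theo}

If $f$ is close to $\lambda z$, the rescaled family $2e^tf(\theta,z/2)$ satisfies the hypotheses of Theorem \ref{A} with $M=2$, $t_0=0$ and $\phi_*=0$. So the two theorems give the following.

\begin{coro}
For irrational $\alpha$ and real $\beta$ the following are equivalent.
\begin{enumerate}
\item $(\alpha,\beta)\in\B_*$.
\item For some (equivalently, every) $\delta>0$, the conclusion of Theorem \ref{A} holds for all $\delta'<\delta$ and all $M$.
\item For every $\delta>0$ and every $f\in X_\delta$ close enough to $\lambda z$, some $e^tf$ has a real-analytic $\beta$-curve.
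\end{enumerate}
\end{coro}

\begin{rema}
Two refinements are left open. When $s_*=0$ we do not exclude non-analytic curves. When $0<s_*\leq2\pi\delta$ we do not exclude, for that particular $\delta$, curves on strips thinner than those in Theorem \ref{B}.
\end{rema}

\paragraph{Plan of the proofs.}
Section \ref{analysis} treats the linearized equation when $s_*=0$. Section \ref{lemmas} contains two lemmas: the first selects a sparse sequence of resonances carrying the divergence of \eqref{brj}, and the second constructs an approximate equation in $X_\delta$ for a curve defined on a thin strip. In Section \ref{process}, which is independent of these two sections, we prove Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{converse}.

\section{Some results on the linearized equation}\label{analysis}

\subsection{Constants}
The letters $C$ and $c$ stand for positive constants, which may change from line to line. They depend only on the data fixed at the start of the argument, and never on the scale $N$ or on the stage of an induction. The same applies to the meaning of ``$N$ large''.

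\subsection{Estimates for the solutions}
Assume $s_*=0$, and fix $0<h_1<h_2<h_3$ and $M\geq1$. Let $\phi$ be holomorphic on $A_{h_3}$, with $|\phi|\leq M$ and $\av\phi=0$, and put
\[
L=T-\lambda e^\phi.
\]
Since $\omega$ is subexponential, $[\phi]_{N,h_2}\leq Q$ for a constant $Q$. Let $v,\psi$ be given by Lemma \ref{Lco} at the scale $N$.

\begin{lema}\label{Llin}
Let $\xi$ be holomorphic on $A_{h_2}$, with $|\xi|\leq D$, and let $|y|\leq h_1$.
\begin{enumerate}
\item For large $N$,
\begin{equation}\label{upper}
|\xi|_y\leq Ce^{2QV(N)}\big(N\Gamma(N)|L\xi|_y+De^{-(h_2-h_1)N}\big).
\end{equation}
Moreover,
\begin{equation}\label{holder}
|\xi|_y\leq C|L\xi|_y^{9/10}D^{1/10}.
\end{equation}
\item Let $N$ be large, $|n|\leq N$ and $\sum_{|p|\leq N}\gamma_p^{-1}\leq C\gamma_n^{-1}$. Put $b=e^{-Tv}L\xi$. Suppose that $B=\max_p|\hat b(p)|e^{py}$ is attained at $p=n$, and that $B\geq De^{QV(N)-(h_2-h_1)N}$. Then $|\xi|\geq ce^{-QV(N)}B/\gamma_n$ on a subset of $\T_y$ of measure at least $c$.
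\item If $g$ is holomorphic on $A_{h_2}$ and $|g|\leq1$, the equation $L\zeta=g$ has a unique holomorphic solution $\zeta=L^{-1}g$ on $A_{h_1}$, and $|\zeta|\leq C$.
\end{enumerate}
\end{lema}
\Pru Put $x=e^{-v}\xi$ and $\Sigma=\sum_p|\hat x(p)|e^{py}$, and define $b,B$ as in 2. By \eqref{conj},
\begin{equation}\label{red}
(T-\lambda)x=b+\lambda(e^\psi-1)x,\qquad\|e^\psi-1\|_{h_2}=o(1)/\Gamma(N).
\end{equation}
We use \eqref{red} for the modes $|p|\leq N$ and Cauchy estimates for the others. After absorbing a term $o(1)\Sigma$, we get
\begin{equation}\label{sigma}
\Sigma\leq B\sum_{|p|\leq N}\gamma_p^{-1}+CDe^{QV(N)-(h_2-h_1)N}.
\end{equation}
As $B\leq e^{QV(N)}|L\xi|_y$ and $|\xi|_y\leq e^{QV(N)}\Sigma$, this gives \eqref{upper}. Now $N\Gamma(N)e^{2QV(N)}=e^{o(N)}$, so for all $N\geq0$
\[
|\xi|_y\leq Ce^{(h_2-h_1)N/10}\big(|L\xi|_y+De^{-(h_2-h_1)N}\big).
\]
If $0<|L\xi|_y<D$, balancing the two terms yields \eqref{holder}. The other cases are immediate.

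In the situation of 2., \eqref{sigma} gives $|x|_y\leq\Sigma\leq CB/\gamma_n$. The $n$-th mode of \eqref{red} then gives $2\pi\gamma_n|\hat x(n)|e^{ny}\geq B-o(1)\gamma_n\Sigma\geq B/2$. So the mean of $|x|$ on $\T_y$ is at least $B/(4\pi\gamma_n)$, which is a fixed fraction of its supremum. Hence $|x|\geq B/(8\pi\gamma_n)$ on a set of measure at least $c$.

For 3., fix $h'\in(h_1,h_2)$. For large $N$ the equation
\[
x=(T-\lambda)^{-1}P_N\big(e^{-Tv}g+\lambda(e^\psi-1)x\big)
\]
is solved by contraction. By \eqref{basic} and \eqref{conj}, $\zeta_N=e^vx$ satisfies $\|\zeta_N\|_{h'}\leq e^{o(N)}$ and $\|L\zeta_N-g\|_{h_1}\leq e^{-(h'-h_1)N+o(N)}$. By \eqref{holder}, with $h'$ in place of $h_2$, we have $|\zeta_{N+1}-\zeta_N|\leq Ce^{-cN}$ on $A_{h_1}$. The limit is the required solution. Uniqueness follows from \eqref{holder} on thinner strips.\fin

\section{Two technical lemmas}\label{lemmas}

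The first lemma is arithmetical.

\begin{lema}\label{Lsel}
Let $(\alpha,\beta)\notin\B_*$ be non rational, and let $R\geq2$ be an integer. There are integers $n_j$, all of the same sign, and powers $N_j$ of $R$ such that
\begin{enumerate}
\item $N_j/R^2<|n_j|\leq N_j/R$ and $N_{j+1}\geq N_j^4$;
\item $\sum_{|p|\leq N_j}\gamma_p^{-1}\leq C\gamma_{n_j}^{-1}$;
\item the numbers $s_j=N_j^{-1}\log(1/\gamma_{n_j})$ have infinite sum.
\end{enumerate}
\end{lema}
\Pru Let $p_i$ minimize $\gamma_p\max(1,|p|)^3$ over $|p|\leq R^i$, with $p_i=p_{i-1}$ whenever possible. Call $i$ a \emph{jump} if $p_i\neq p_{i-1}$. In that case $R^{i-1}<|p_i|\leq R^i$ and $\gamma_{p_i}<\gamma_{p_{i-1}}$. Call the jump \emph{strong} if $\log(1/\gamma_{p_i})\geq R^{i/2}$. Since $\Gamma(R^i)\leq R^{3i}/\gamma_{p_i}$, the series $\sum R^{-i}\log(1/\gamma_{p_i})$ diverges. It still diverges when restricted to the jumps, since $p_i$ is constant in between, and hence also when restricted to the strong jumps.

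We claim that if $i$ is a large strong jump, then $[i,10i]$ contains at most four jumps. Otherwise the first, third and fifth give minimizers $a_1,a_2,a_3$ with $|a_{k+1}|\geq2|a_k|$, and so $\gamma_{a_{k+1}}\leq\gamma_{a_k}/8$. Choose $x_k\equiv a_k\alpha-\beta\pmod1$ with $|x_k|=\gamma_{a_k}$. The number
\[
(a_2-a_3)(x_1-x_3)-(a_1-a_3)(x_2-x_3)
\]
is an integer of modulus at most $6R^{10i}\gamma_{a_1}<1$, so it vanishes. Thus $|x_1-x_3|\leq3|x_2-x_3|$ and $\gamma_{a_1}\leq7\gamma_{a_2}$, a contradiction.

Each large strong jump $i$ therefore yields a jump $i'\in[i,i+3]$ such that $i'+1$ is not a jump. Put $n=p_{i'}$ and $N=R^{i'+1}$. Then $N^{-1}\log(1/\gamma_n)\geq R^{-i-4}\log(1/\gamma_{p_i})$. Keep one strong jump out of every four, and then one sign of $n$, so that the series still diverges. By the claim, 1. and 3. hold.

To prove 2., note that $\gamma_p\geq\gamma_n|n|^3/\max(1,|p|)^3\geq R^{-6}\gamma_n$ for $|p|\leq N$. Let $1\leq q\leq|n|/2$. Dividing $n$ by $q$ as in Lemma \ref{LV} gives
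\[
\gamma_n(|n|/q)^3\leq\gamma_n+(|n|/q)\|q\alpha\|,\qquad\text{so}\qquad\|q\alpha\|\geq\tfrac12\gamma_n(|n|/q)^2.
\]
Hence, for $k\geq0$, two distinct integers $p$ with $\gamma_p\leq4^k\gamma_n$ differ by at least $2^{-k-1}|n|$. There are at most $C2^k$ of them in $[-N,N]$, and summation over $k$ gives 2.\fin

For the second lemma, write $X=X_\delta$ and fix $0<5h<2\pi\delta$ and $l>1$. Let $u$ be holomorphic on $A_{5h}$, with $|u|\leq1-1/l$. The equation $z-u(\theta)$ of its graph need not belong to $X$, and we look for a substitute.

Use $w=(e_1-1)/\|e_1-1\|_\infty$ as a coordinate at $\theta=0$, and fix $r_0<1$ such that the disc $|w|\leq r_0$ lies in $A_{h/2}$. Let $\ell_p(G)$ be the coefficient of $w^p$ in $G[u]$, and put
\begin{gather*}
\sigma_p(u)=\sup\big\{|\ell_p(G)| : \|G\|_\infty\leq1,\ G[u]=O(w^p)\big\},\\
E_N(u)=\max_{1\leq p\leq N}\frac{\log\sigma_p(u)}p.
\end{gather*}
These quantities are modeled on Chebyshev constants and on J.-B.~Bost's canonical seminorm of a germ of curve \cite{Bost}. The choice $G=w^p$, Cauchy estimates and multiplication give
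\begin{equation}\label{sig}
1\leq\sigma_p\leq r_0^{-p},\qquad\sigma_{p+q}\geq\sigma_p\sigma_q,\qquad0\leq E_N(u)\leq\log(1/r_0).
\end{equation}

\begin{lema}\label{LPhi}
There are $c_0\in(0,h]$ and $C$, depending only on $\delta,h,l$, such that the following holds for large $N$.
\begin{enumerate}
\item Let $\eta=E_N(u)-E_{\sqrt N}(u)$. There is $\Phi\in X$, with $\|\Phi\|_\infty\leq1$, such that $|\Phi[u]|_y\leq e^{-c_0N}$ for $|y|\leq2h$ and
\[
\int_{\T_y}\log|\Phi_z[u]|\geq-C\big(\eta N+\sqrt N\log N\big)\qquad\text{for }h\leq y\leq2h.
\]
\item Fix $c>0$. If $u'$ satisfies the same hypotheses as $u$, and $|u'-u|\leq e^{-cN}$ on $A_h$, then $E_{\sqrt N}(u')\geq E_{\sqrt N}(u)-1/N$.
\end{enumerate}
\end{lema}
\Pru Given an ordered list of bounded linear forms $\chi_1,\dots,\chi_m$ on $X$, let $d_k$ be the norm of $\chi_k$ on the common kernel of the preceding ones. Then
\[
\prod d_k\leq\sup_{\|G_j\|_\infty\leq1}\big|\det\big(\chi_i(G_j)\big)\big|\leq m!\prod d_k.
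\]
The left inequality comes from triangular matrices. For the right one, the Hahn--Banach theorem allows us to add to $\chi_k$ a combination of the preceding forms so that its norm on $X$ becomes $d_k$, and this does not change the determinant. Thus reordering the list changes $\prod d_k$ by a factor of at most $m!$.

By \eqref{sig} there is an integer $q\in[\sqrt N,2\sqrt N]$ with $\log\sigma_q\geq qE_{\sqrt N}(u)$. Put $\ell'_p(G)=\ell_p(G_z)$. For the list $\ell_0,\dots,\ell_{N-1},\ell'_0,\dots,\ell'_{q-1}$ the numbers $d_k$ are $\sigma_0,\dots,\sigma_{N-1}$, followed by numbers which we call $\tau_0,\dots,\tau_{q-1}$.

Now place the $\ell'_p$ first. The test function $zw^p$ shows that the number attached to $\ell'_p$ is at least $1$, and $w^p$ shows the same for $\ell_p$. For $p\geq2q$ we may also test $\ell_p$ on $G=G_1^2G_2$, where $G_1[u]=O(w^q)$ and $G_2[u]=O(w^{p-2q})$, because then $G_z[u]=O(w^q)$. So the number attached to $\ell_p$ is at least $\sigma_q^2\sigma_{p-2q}$. Comparing the two orders,
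\[
(N+q)!\prod_{p<N}\sigma_p\prod_{p<q}\tau_p\ \geq\ \sigma_q^{2(N-2q)}\prod_{p<N-2q}\sigma_p.
\]
After cancellation only $2q$ factors $\sigma_p$ remain on the left, each at most $e^{NE_N(u)}$. Therefore
\[
\max_{p<q}\log\tau_p\geq-2\eta N-C\sqrt N\log N.
\]
Let $\Phi$ nearly realize this maximum. Then $\Phi[u]=O(w^N)$ and $|\Phi[u]|\leq1$ on $A_{5h}$. Comparison with the Green function of $A_{5h}$ gives the first bound in 1.

By Cauchy estimates, $\log|\Phi_z[u]|\geq-2\eta N-C\sqrt N\log N$ at some point of $A_{h/2}$. This subharmonic function is bounded above by a constant. The harmonic measure of the annulus between $\T_{-2h}$ and $\T_y$, seen from that point, has density at least $c$ on $\T_y$. This gives the second bound.

For 2., if $\|G\|_\infty\leq1$, the Taylor coefficients of $G[u']-G[u]$ of order at most $\sqrt N$ are bounded by $e^{-cN/2}$. Correcting $G$ by a polynomial in $w$, we obtain
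\[
\sigma_p(u')\geq\frac{\sigma_p(u)-e^{-cN/2}}{1+pe^{-cN/2}}\qquad(p\leq\sqrt N).
\]
Since $\sigma_p(u)\geq1$, the assertion follows.\fin

\section{An iterative process}\label{process}

We prove Theorem \ref{A}. As in \cite{P}, we truncate at the orders $2^j$ and locate the parameter by Rouch\'e's theorem. The difference is that Lemma \ref{Lco} replaces the reduction of the linear part to a constant.

\subsection{The choice of the constants}

Let $\bar h=\pi(\delta+\delta')$, and let $C_0$ be such that $\|g\|_{\bar h}\leq C_0\sup_{B_\delta}|g|$. Put
\[
\E(t,u)=f_t[u]-Tu,\qquad\phi(t,u)=\phi_*+\log\frac{\partial_zf_t[u]}{\lambda e^{\phi_*}}.
\]
Suppose that $h\leq\bar h$, and that $\sup|\rho_{1,t}|$ and $\|u\|_h$ are below a small constant. Expanding $f_t$ in powers of $z$ shows that these maps are holomorphic for the norm $\|\cdot\|_h$, with first and second derivatives in $u$ bounded by a constant. Since $s_*=0$, there is also a constant $Q$ with $[\phi(t,0)]_{N,\bar h}\leq Q-1$ for all $N$. None of these constants depends on $K_R$. Define
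\[
N_j=2^j,\qquad\Theta_j=e^{QV(N_j)},\qquad\Psi_j=N_j^4\,\Gamma(N_j)\,\Theta_j^4.
\]
Then $\Psi_{j+1}\geq2\Psi_j$. By \eqref{brj} and Lemma \ref{LV}, $\sum N_j^{-1}\log\Psi_{j+1}<\infty$. We start at a stage $j_0$ and put, for $j\geq j_0$,
\begin{gather*}
h_{j_0}=\bar h,\qquad h_{j+1}=h_j-4N_j^{-1}\log\Psi_{j+1},\\
\eps_j=C_0\eps\,(\Psi_{j_0}/\Psi_j)^3,\qquad p_j=4\Psi_j\eps_j,\qquad S_j=\sum_{j_0\leq i<j}\Psi_i^2\eps_i\leq2C_0\Psi_{j_0}^2\eps.
\end{gather*}
We choose $j_0$ so large that all $h_j$ exceed $2\pi\delta'$, that $K(N_{j_0})\geq8Q$, and that $N_{j_0}$ exceeds the Lipschitz constant of $\phi(t,\cdot)$. Next we put $K_R=64M^3(4C_0\Psi_{j_0}+2)$. Finally we take $\eps^*$ small. This makes all the $S_j$, and $|\rho_{1,t}|\leq(1+MK_R)\eps$, as small as needed.

At stage $j$ we shall have holomorphic maps $\tau\mapsto(t_j(\tau),u_j(\tau))$ on $D(0,p_j)$, with $|t_j-t_0|\leq K_R\eps/2$, such that $\phi_j=\phi(t_j,u_j)$ satisfies
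\begin{equation}\label{ind}
\av{\phi_j}=\tau,\quad\|\E(t_j,u_j)\|_{h_j}\leq\eps_j,\quad\|u_j\|_{h_j}\leq S_j,\quad[\phi_j]_{N_j,h_j}\leq Q-1+S_j.
\end{equation}

\subsection{The first stage}

Take $u_{j_0}=0$, and let $g(t)=\av{\phi(t,0)}=\av{\log(1+\rho_{1,t}/\lambda)}$. We have $|g(t_0)|\leq2\eps$, $|g'|\leq2M$ and $|g'(t_0)|\geq1/(2M)$. By the Schwarz lemma, $|g'-g'(t_0)|\leq1/(4M)$ on $D(t_0,K_R\eps/(16M^2))$. So $g$ is injective on this disc, and its image contains $D(g(t_0),K_R\eps/(64M^3))\supset D(0,p_{j_0})$. With $t_{j_0}=g^{-1}$ we get \eqref{ind}.

\subsection{Realization of a stage}

Fix $\tau\in D(0,p_j)$, and write $N,\Gamma,\Theta$ for $N_j,\Gamma(N_j),\Theta_j$. Norms are taken at the width $h_j$. Lemma \ref{Lco} gives $\phi_j=\tau+Tv-v+\psi$ with $\|e^{\pm v}\|\leq\Theta$. Both $|\tau|$ and $\|\psi\|$ are at most $1/(4\Gamma)$, so $\|e^{\tau+\psi}-1\|\leq1/\Gamma$. Write
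\[
\E(t_j,u_j+d)=\E(t_j,u_j)-(T-\lambda e^{\phi_j})d+\mathcal R(d),
\]
where $\mathcal R$ is the quadratic remainder. By \eqref{conj},
\begin{gather*}
e^{-Tv}\E(t_j,u_j+e^vx)=Y(x)-(T-\lambda)x,\\
Y(x)=e^{-Tv}\E(t_j,u_j)+\lambda(e^{\tau+\psi}-1)x+e^{-Tv}\mathcal R(e^vx).
\end{gather*}
The number $\Gamma^2\Theta^4\eps_j\leq S_{j+1}$ is small. Hence, on the ball $\|x\|\leq\Gamma\Theta\eps_j$, each of the three terms of $Y$ has norm at most $\Theta\eps_j$, and $Y$ is $(2/\Gamma)$-Lipschitz. By \eqref{basic}, $(T-\lambda)^{-1}P_NY$ is a contraction of this ball. Its fixed point $x$ is holomorphic in $\tau$. For $\tilde u=u_j+e^vx$ we have $\E(t_j,\tilde u)=e^{Tv}(1-P_N)Y(x)$, and so
\[
\|\E(t_j,\tilde u)\|_{h_{j+1}}\leq3\Theta^2\eps_j\Psi_{j+1}^{-4}\leq\eps_{j+1}.
\]

Let $\tilde\phi=\phi(t_j,\tilde u)$. Both $\|\tilde u-u_j\|$ and $\|\tilde\phi-\phi_j\|$ are at most $\Psi_j\eps_j$. For $|k|>N_j$ we have $\omega(N_{j+1})e^{-(h_j-h_{j+1})|k|}\leq1$. Therefore
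\[
[\tilde\phi]_{N_{j+1},h_{j+1}}\leq[\tilde\phi]_{N_j,h_j}\leq[\phi_j]_{N_j,h_j}+\omega(N_j)\Psi_j\eps_j\leq Q-1+S_{j+1}.
\]

The map $\tau\mapsto\av{\tilde\phi}$ differs from the identity by at most $p_j/4$ on $D(0,p_j)$. By Rouch\'e's theorem it has a holomorphic right inverse on $D(0,p_j/2)\supset D(0,p_{j+1})$. Composing $(t_j,\tilde u)$ with this inverse defines $(t_{j+1},u_{j+1})$, which satisfies \eqref{ind}.

\subsection{Convergence}

The curves $u_j(0)$ are bounded by $2C_0\Psi_{j_0}^2\eps$ on $B_{\delta'}$. By Montel's theorem a subsequence of $(t_j(0),u_j(0))$ converges to some $(\bar t,u)$. By \eqref{ind}, $\E(\bar t,u)=0$ and $\av{\phi(\bar t,u)}=0$. Theorem \ref{A} is proved.\fin

\section{Optimality of the arithmetical condition}\label{converse}

\subsection{Exponentially small divisors}

Part 2 of Theorem \ref{B} is the analytic version of the example in \cite{Ps}. Take $f=\lambda z+b(\theta)$. A $\beta$-curve of $e^tf$ forces $e^t=1$, and then $(e_n(\alpha)-\lambda)\hat u(n)=\hat b(n)$ for all $n$. If some $\gamma_n$ vanishes, take for $b$ a small multiple of $e_n$. Otherwise choose $s$ with $2\pi(\delta-\delta')<s<s_*$, and distinct integers $n_j$ with $\gamma_{n_j}\leq e^{-s|n_j|}$. The function
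\[
b=\sum_{j\geq j_0}|n_j|\,e^{-2\pi\delta'|n_j|}\big(e_{n_j}(\alpha)-\lambda\big)e_{n_j}
\]
is arbitrarily small on $B_\delta$ for large $j_0$. It forces $|\hat u(n_j)|e^{2\pi\delta'|n_j|}\to\infty$, which is impossible for a bounded curve.\fin

\subsection{A preparative step}

From now on $s_*=0$ and $(\alpha,\beta)\notin\B_*$. We assume that the set in part 1 of Theorem \ref{B} is not meager in $X=X_\delta$, and we seek a contradiction.

For a large integer $l$ put $h=1/(5l)$. Let $\mathcal K_l$ be the set of triples $(t,u,\phi)$, with $u,\phi$ holomorphic on $A_{5h}$, such that
\[
|t|\leq l,\qquad|u|\leq1-1/l,\qquad|\phi|\leq l,\qquad\av\phi=0.
\]
It is compact for locally uniform convergence. Let $\mathcal S_l\subset X\times\mathcal K_l$ be the closed set defined by
\[
\|f\|_\infty\leq l,\qquad Tu=e^tf[u],\qquad e^tf_z[u]=\lambda e^\phi.
\]
Our non meager set is the union of the projections of the $\mathcal S_l$ to $X$. At a point of $\mathcal S_l$ we put $L=T-\lambda e^\phi$. We use parts 1 and 2 of Lemma \ref{Llin} with the widths $(2h,3h,5h)$, and part 3 with $(3h,4h,5h)$.

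\begin{prop}\label{Presp}
There are $l$, an open ball $\U\subset X$, and a choice of a point $(f,t_f,u_f,\phi_f)\in\mathcal S_l$ for each $f\in\U$, with the following property. For $f,f+G\in\U$, put
\[
d=u_{f+G}-u_f,\qquad\xi=L^{-1}\big(e^{t_f}G[u_f]\big),\qquad\mu_y=|G[u_f]|_y+|G_z[u_f]|_y,
\]
where $L=T-\lambda e^{\phi_f}$. Then
\begin{equation}\label{resp}
|d-\xi|_y\leq C\big(|\xi|_0+\mu_0+\mu_y^{3/2}\big)\qquad(|y|\leq2h).
\end{equation}
\end{prop}
\Pru At a point of $\mathcal S_l$ define the linear form
\[
\Lambda(G)=\Big\langle\frac{f_{zz}[u]\,L^{-1}(e^tG[u])+G_z[u]}{f_z[u]}\Big\rangle.
\]
By Lemma \ref{Llin} and Montel's theorem, $\Lambda(f)$ is continuous on $\mathcal S_l$, and so is $\Lambda(G)$ for fixed $G$.

\emph{Comparison of two points.} Let $(f,t,u,\phi)$ and $(f+G,t+\Delta,u+d,\phi')$ belong to $\mathcal S_l$. Suppose that $\|G\|_\infty$, $|\Delta|$, $|d|_y$ and $|\phi'-\phi|_y$ are at most a small number $\kappa$, for $|y|\leq2h$. Define $\xi$ and $\mu_y$ as in the statement, and put $\nu=|\Delta|+\mu_y$ and $\zeta=L^{-1}Tu=L^{-1}(e^tf[u])$. We apply Taylor's formula to the invariance equations and to $\av{\phi'-\phi}=0$, computing means on $\T_y$. This gives
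\begin{gather*}
\big|Ld-\Delta Tu-e^tG[u]\big|_y\leq C(\nu+|d|_y)^2,\\
\Big|\Delta+\Big\langle\frac{f_{zz}[u]d+G_z[u]}{f_z[u]}\Big\rangle\Big|\leq C(\nu+|d|_y)^2+C\|G\|_\infty|d|_y.
\end{gather*}
The first line and \eqref{holder} give $|d|_y\leq C(\nu+|d|_y^2)^{9/10}$, hence $|d|_y\leq C\nu^{9/10}$ if $\kappa$ is small. Applying \eqref{holder} once more, and inserting the result in the second line, we obtain
\begin{equation}\label{two}
|d-\Delta\zeta-\xi|_y\leq C\nu^{3/2},\qquad|\Delta\Lambda(f)+\Lambda(G)|\leq C\big(\nu^{3/2}+\|G\|_\infty|d|_y\big).
\end{equation}
Here $C$ is independent of $\kappa$.

\emph{Baire's argument.} At each point of $\mathcal S_l$ there is a polynomial $G_0$ in $z,e_1,e_{-1}$, with coefficients in $\Q[i]$, such that $|\Lambda(G_0)|\geq1$. Indeed, it suffices to approximate $2f_z[u](\theta)\,(z-u(\theta))$ on $A_{4h}\times\D$, since $\Lambda$ takes the value $2$ on this function. So $\mathcal S_l$ is a countable union of closed sets of the two types
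\[
\{|\Lambda(f)|\geq1/i\},\qquad\{\Lambda(f)=0,\ |\Lambda(G_0)|\geq1\}.
\]
By compactness of $\mathcal K_l$, each of them is a finite union of closed pieces on which $t$, and $u,\phi$ on $\{|y|\leq2h\}$, vary by at most $\kappa$. We choose $\kappa$ small in terms of $l$ and $i$. The projection of each piece to $X$ is closed, again by compactness. Hence one projection contains an open ball $\U$, which we take of diameter less than $\kappa$. For each $f\in\U$ we choose a point of this piece above $f$.

The piece is not of the second type. If it were, consider the maps $f+aG_0$, with $a$ in a small disc, and their parameters $t(a)$. By \eqref{two},
\[
|a'-a|\leq C\big(|t(a')-t(a)|+|a'-a|\big)^{3/2},
\]
and so $|a'-a|\leq C|t(a')-t(a)|^{3/2}$. Covering $\{|t|\leq l\}$ by $O(r^{-2})$ discs of radius $r$, we would cover the disc of the $a$ by $O(r^{-2})$ sets of diameter $O(r^{3/2})$. Letting $r\to0$, its area would be zero.

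Thus $|\Lambda(f)|\geq1/i$ on the piece. We use \eqref{two} at $y=0$, together with $|\Lambda(G)|\leq C(|\xi|_0+\mu_0)$, to get
\[
|\Delta|/i\leq C(|\xi|_0+\mu_0)+C\kappa^{1/2}|\Delta|.
\]
Hence $|\Delta|\leq C(|\xi|_0+\mu_0)$, and the first inequality of \eqref{two} gives \eqref{resp}.\fin

\subsection{The effect of one resonance}

We fix $l$, $h$ and $\U$ as above, and $c_0$ as in Lemma \ref{LPhi}. Let $R\geq8\pi\delta/c_0$ be a power of $2$, and take $n_j,N_j,s_j$ from Lemma \ref{Lsel}. We assume $n_j>0$; the other case is symmetric under $(\theta,\alpha)\mapsto(-\theta,-\alpha)$. Put
\[
\vt_j=N_j^{-1/4}+\big(V(N_j)/N_j\big)^{1/3}.
\]
Then $\sum\vt_j<\infty$ by Lemma \ref{LV}, and $s_j\to0$ because $s_*=0$.

A \emph{test pair} $(f,G)$ consists of $f\in\U$ and $G\in X$ with $\|G\|_\infty\leq1$ and $0<|G[u_f]|_0<1$. By the three circles theorem, $m(y)=\log|G[u_f]|_y$ is convex. It is nonpositive on $(-5h,5h)$, so
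\begin{equation}\label{convex}
m(y')\leq\frac{5h-y'}{5h-y}\,m(y)\qquad(0\leq y\leq y'<5h).
\end{equation}
We call $a=-m(0)$ the \emph{depth} of the pair, and $r=m(h)/m(0)$ its \emph{ratio}. By \eqref{convex}, $r\geq4/5$. Put $\bar r=1-h/(2\pi\delta)$. This is the ratio obtained when $G$ is a power of $e^{-2\pi\delta}e_1$.

\begin{prop}\label{Pstep}
There is $c_1>0$ such that the following holds for large $j$, where $n,N,s,\vt$ stand for $n_j,N_j,s_j,\vt_j$. Let $(f,G)$ be a test pair with depth $a\in[1,\sqrt N]$ and ratio $r\leq\bar r$, such that $\U$ contains the closed ball of radius $e^{-\vt N}$ about $f$. Put $\eta=E_N(u_f)-E_{\sqrt N}(u_f)$, and assume that
\begin{equation}\label{small}
\vt+\eta\leq c_1s.
\end{equation}
Then there is a test pair $(f',G')$, with depth in $[1,N^2]$ and ratio at most $r-c_1s$, such that
\[
\|f'-f\|_\infty\leq e^{-\vt N},\qquad E_{\sqrt N}(u_{f'})\geq E_{\sqrt N}(u_f)-\vt.
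\]
\end{prop}
\Pru Write $u=u_f$, $t=t_f$ and $\eps=\vt+\eta$. The notation $x\lesssim x'$ means $x\leq e^{C\eps N}x'$. The constants below do not depend on $c_1\leq1$. Note that $\eps\leq s\to0$, and that
\[
V(N)+\log N\leq C\vt^3N,\qquad\sqrt N\log N\leq C\vt N.
\]

\paragraph{First part: the choice of a circle and of a power.}
Since $r\leq\bar r$ and $m\leq0$, the slopes of the convex function $m/a$ on $[h,2h]$ lie between $1/(2\pi\delta)$ and $1/(3h)$. Its second differences with step $\vt^2$, at the points $h+i\vt^2$ with $1\leq i\leq1/\vt$, therefore add up to at most $C\vt^2$. One of them is at most $C\vt^3$. This gives $y_*\in[h,h+\vt]$ and $\nu\in[1/(2\pi\delta),1/(3h)]$ such that
\begin{equation}\label{flat}
m(y_*\pm\vt^2)\leq m(y_*)\pm a\nu\vt^2+Ca\vt^3.
\end{equation}
Put $k=\lceil n/(a\nu)\rceil$, $J=-km(0)=ka$ and $J_*=-km(y_*)$. By the choice of $R$, by \eqref{convex}, and since $m(y_*)\geq m(h)$,
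\begin{equation}\label{JJ}
|J\nu-n|\leq C\sqrt N,\qquad cN\leq J\leq c_0N/3,\qquad\tfrac35J\leq J_*\leq rJ.
\end{equation}

\paragraph{Second part: the perturbation.}
Let $v$ be attached to $\phi_f$ and $N$ as in Section \ref{analysis}, and let $b_0=e^{t-Tv}G[u]^k$. Cauchy estimates on the circles of heights $y_*\pm\vt^2$, together with \eqref{flat} and \eqref{JJ}, give
\[
|\hat b_0(p)|e^{py_*}\leq\exp\big(-J_*-\vt^2|p-n|+C\vt^3N\big).
\]
The sum of the left sides over $p$ is at least $|b_0|_{y_*}\geq\exp(-J_*-C\vt^3N)$. So the largest term is $\gtrsim e^{-J_*}$, and it occurs at an index $p_0$ with $|p_0-n|\leq C\vt N$. Define
\[
P=e^{-\vt N-2\pi\delta|n-p_0|}\,e_{n-p_0}\,G^k,\qquad f'=f+P.
\]
Then $\|P\|_\infty\leq e^{-\vt N}$, so $f'\in\U$. On $\T_{y_*}$, the largest Fourier term of $e^{t-Tv}P[u]$ has index exactly $n$, and its size is $\gtrsim e^{-J_*}$.

\paragraph{Third part: the displacement of the curve.}
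Let $d,\xi,\mu_y$ be as in Proposition \ref{Presp}, for the perturbation $P$. We have $\mu_y\leq Cke^{(k-1)m(y)}$, so $\mu_0\lesssim e^{-J}$ and $\mu_{y_*}\lesssim e^{-J_*}$. Recall that $\Gamma(N)\leq C/\gamma_n=Ce^{sN}$ and $J\leq hN/3$. Lemma \ref{Llin}, with $D=C$, gives
\[
|\xi|_0\lesssim e^{sN-J},\qquad|\xi|_{y_*}\lesssim e^{sN-J_*},
\]
and also $|\xi|\gtrsim e^{sN-J_*}$ on a set $Z\subset\T_{y_*}$ of measure at least $c$. By \eqref{JJ}, both $J_*$ and $J-J_*$ are at least $cN$. Hence \eqref{resp} yields $|d-\xi|_{y_*}\leq e^{-J_*-cN}$. Using \eqref{resp} at $y=0$ as well, we find
\begin{equation}\label{dd}
|d|_0\lesssim e^{sN-J},\qquad|d|_{y_*}\lesssim e^{sN-J_*},\qquad|d|\gtrsim e^{sN-J_*}\ \text{ on }Z.
\end{equation}
By the first bound and the three circles theorem, $|d|\leq e^{-cN}$ on $A_h$. Part 2 of Lemma \ref{LPhi} now gives the assertion on $E_{\sqrt N}$.

\paragraph{Fourth part: the new test function.}
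Let $G'=\Phi$ be given by Lemma \ref{LPhi} for the old curve $u$. On the new curve,
\[
\Phi[u_{f'}]=\Phi[u]+\Phi_z[u]\,d+O(|d|^2).
\]
The function $\log|\Phi_z[u]|$ is bounded above, and its mean on $\T_{y_*}$ is at least $-C\eps N$. So $|\Phi_z[u]|\gtrsim1$ at some point of $Z$. At this point the middle term dominates the other two, by \eqref{JJ} and \eqref{dd}. For $\tilde m(y)=\log|\Phi[u_{f'}]|_y$ we conclude that
\[
\tilde m(0)\leq-J+sN+C\eps N,\qquad\tilde m(y_*)\geq-rJ+sN-C\eps N.
\]
Since $y_*\leq h+\vt$, inequality \eqref{convex} shows that the second bound also holds for $\tilde m(h)$, with a larger $C$. The new ratio is thus at most
\[
\frac{rJ-sN+C\eps N}{J-sN-C\eps N}\ \leq\ r-\frac{(1-\bar r)sN-2C\eps N}{J-sN-C\eps N}.
\]
By \eqref{small} and \eqref{JJ}, this is at most $r-c_1s$ when $c_1$ is small enough. Finally, the new depth is at least $J/2\geq1$, and at most $-\frac54\tilde m(h)\leq\frac54J\leq N^2$.\fin

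\subsection{End of the proof}

Take $j_0$ large; in particular, let $\sum_{j\geq j_0}e^{-\vt_jN_j}$ be less than the radius of $\U$. Let $f_{j_0}$ be the center of $\U$, and let $G_{j_0}$ be a power of $e^{-2\pi\delta}e_1$ with depth in $[1,\sqrt{N_{j_0}}]$. We construct test pairs $(f_j,G_j)$ with depth in $[1,\sqrt{N_j}]$ and ratio $r_j\leq\bar r$. If \eqref{small} holds at stage $j$, the next pair is given by Proposition \ref{Pstep}. Otherwise we keep the same pair. The bound on the depth is preserved because $N_j^2\leq\sqrt{N_{j+1}}$. Put
\[
\Xi_j=E_{\sqrt{N_j}}(u_{f_j})-r_j.
\]
In the first case the ratio decreases by at least $c_1s_j$, and the first term decreases by at most $\vt_j$. In the second case the ratio is unchanged, and the first term increases by at least
\[
E_{N_j}(u_{f_j})-E_{\sqrt{N_j}}(u_{f_j})>c_1s_j-\vt_j.
\]
In both cases
\[
\Xi_{j+1}\geq\Xi_j+c_1s_j-\vt_j.
\]
Since $\sum s_j=\infty$ and $\sum\vt_j<\infty$, the sequence $\Xi_j$ tends to infinity. But $\Xi_j\leq\log(1/r_0)$ by \eqref{sig}. This contradiction proves Theorem \ref{B}.\fin

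\end{document}
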